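\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the branching criterion]{A short proof of the
branching criterion for regular abnormal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rizzi, Sigalotti and Tedesco that a
regular abnormal geodesic in rank two has a regular abnormal branching exactly
when its space of abnormal lifts loses dimension. We also give a short proof
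that small arcs of such curves minimize length, uniformly in the covector, so
that no optimality theorem has to be quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two sub-Riemannian geodesics may agree for a while and then separate. Mietton
and Rizzi \cite{MR} discovered this for normal geodesics, and showed that the
branching times are those at which the corank of the initial segment drops.
Strictly abnormal geodesics can branch as well, as shown by Rossi, Schiavoni
Piazza and Socionovo \cite{RSS}. In rank two, Rizzi, Sigalotti and Tedesco
\cite[Theorem~3.13]{RST} extended the criterion of \cite{MR} to the
\emph{regular} abnormal geodesics of Liu and Sussmann \cite{LS}.

This note gives a simpler proof of that extension (Theorem~\ref{th:branching}).
The main point is to recognize the regular lifts among all abnormal lifts of a
given curve. In \cite[Proposition~3.3, Lemma~3.10, Proposition~3.9]{RST} this
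takes three steps: length minimality is used to fix the orientation of a lift,
the space of lifts is split into a direct sum, and estimates on the summands
show that regularity is an open condition. We replace these steps with one
identity (Lemma~\ref{lem:key}), which says that the positively oriented regular
lifts are cut out by a strict inequality, linear in the covector. The quantity
in this inequality is the classical generalized Legendre form; its sign is also
used to orient the control in \cite[Theorem~A]{Boa}. The final comparison of
the covectors available before and after the branching time follows
\cite{MR,RST}.

One must also know that the branches are geodesics. This is the Liu--Sussmann
theorem, which is quoted for the branching criterion in \cite{RST}. It was
proved in \cite{LS} with a normal form, and in \cite{AS} and
\cite[Chapter~12]{ABB} with the second variation; see \cite{Boa} for higher
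rank. A version with parameters is obtained in \cite[Theorem~6.1]{RST} along
the lines of \cite{LS}.

In Section~\ref{sec:opt} we prove that uniform version from scratch
(Theorem~\ref{th:opt}). The shape of the normal form and the two inequalities
\eqref{eq:integrals} come from \cite{LS}. Our simplification is to obtain the
chart from a single formula, using the flow of the reference control. This
removes the auxiliary one-form, the invariant hyperplane distributions and the
successive changes of coordinates of \cite[Section~6.1]{RST}. We finish by
integrating the differential of one function, whose multiplier is the inverse
square of the competitor's largest transverse displacement. Cavallucci,
Le~Donne and Nicolussi Golo \cite{CLN} use calibrations of this kind for
explicit non-smooth examples.

Both theorems are thus known, and the contribution lies in the proofs. These
use only basic facts on ordinary differential equations, the inverse function
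theorem and Taylor's formula.

\section{Preliminaries}

We work in the setting of \cite[Section~3]{RST}. Thus $M$ is a smooth
$n$-manifold with a smooth rank-two sub-Riemannian structure $(\Delta,g)$ and
an orthonormal frame $X_1,X_2$. A horizontal curve solves
$\dot\gamma=u_1X_1+u_2X_2$ for a unique control $u$. Its length is $\int|u|$,
and it is a reparametrization of a unit speed curve. A \emph{geodesic} is a
horizontal curve of constant speed that minimizes length near each time.

Put $X_{12}=[X_1,X_2]$ and $X_{i12}=[X_i,X_{12}]$. Let $\pi:T^*M\to M$ be the
projection, let $h_J(\lambda)=\scal{\lambda}{X_J}$ for each string of indices
$J$, and set
\[
  \h=(-h_{212},h_{112}):T^*M\to\R^2 .
\]
Covectors are transported along a horizontal curve $\gamma$ with control $u$ by
the Hamiltonian system
\begin{equation}\label{eq:adj}
  \dot\lambda=u_1\vec h_1(\lambda)+u_2\vec h_2(\lambda),
\end{equation}
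which in coordinates $\lambda=(q,p)$ reads $\dot q=\sum u_iX_i(q)$,
$\dot p=-p\sum u_iDX_i(q)$. The solution starting at $\mu\in T^*_{\gamma(0)}M$
will be denoted by $\lambda_\mu$. It exists on the whole domain of $\gamma$,
depends linearly on $\mu$, and satisfies
\begin{equation}\label{eq:pullback}
  P_t^*\lambda_\mu(t)=\mu ,
\end{equation}
where $P_t$ is the local flow of the time-dependent field $\sum u_iX_i$ from
time $0$ to time $t$. Since the derivative of $\scal{\lambda}{X}$ along
$\vec h_i$ is $\scal{\lambda}{[X_i,X]}$, every solution of \eqref{eq:adj} obeys
\begin{equation}\label{eq:der}
  \dot h_1=-u_2h_{12},\qquad \dot h_2=u_1h_{12},\qquad
  \dot h_{12}=u_1h_{112}+u_2h_{212}=\det(u,\h).
\end{equation}
An \emph{abnormal lift} is a nonzero solution along which $h_1=h_2=0$.

\begin{definition}
For a horizontal curve $\gamma:[0,T]\to M$ and $t\in(0,T]$, let
\[
  \A_t=\{\mu\in T^*_{\gamma(0)}M \mid
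  h_1(\lambda_\mu)=h_2(\lambda_\mu)=0\text{ on }[0,t]\}.
\]
\end{definition}

The $\A_t$ form a non-increasing family of subspaces of $T^*_{\gamma(0)}M$, so
they take finitely many values. Fix $\tau\in(0,T)$. For $t$ slightly below
$\tau$ their value is $\bigcap_{s<\tau}\A_s$, which is $\A_\tau$ by continuity
of $\lambda_\mu$. For $t$ slightly above $\tau$ it is
$\A_{\tau+}:=\bigcup_{s>\tau}\A_s$. Hence $\A_{\tau+}$ is a subspace of
$\A_\tau$, and
\begin{equation}\label{eq:jump}
  t\mapsto\dim\A_t\text{ is discontinuous at }\tau
  \quad\Longleftrightarrow\quad \A_{\tau+}\neq\A_\tau .
\end{equation}

\section{Regular abnormal geodesics}

On the open set $\{\h\ne0\}\subset T^*M$, let $\vec G$ be the smooth vector
field obtained by inserting the feedback $u=\h/|\h|$ in \eqref{eq:adj}. Its
flow preserves the set
\[
  \Reg=\{h_1=h_2=h_{12}=0,\ \h\neq0\}.
\]
Indeed, \eqref{eq:der} shows that $h_{12}$ is constant along the flow, and that
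$h_1,h_2$ are constant when $h_{12}=0$. On $\Reg$, the field $\vec G$ is the
one of the same name in \cite{RST}. We write
$\gamma^\mu(t)=\pi(e^{t\vec G}\mu)$, and denote by $\Reg_t$ the relatively open
set of those $\mu\in\Reg$ for which $e^{t\vec G}\mu$ is defined.

\begin{definition}
A \emph{regular abnormal path} is a curve $\gamma^\mu|_{[0,T]}$ with
$\mu\in\Reg_T$.
\end{definition}

Integral lines of $-\vec G$, which are also allowed in \cite{RST}, give no
further paths: since \eqref{eq:adj} and $\h$ are linear on the fibers,
$\lambda\mapsto-\lambda$ turns them into integral lines of $\vec G$. Regular
abnormal paths are smooth and have unit speed. They are geodesics by
Corollary~\ref{cor:opt}, whose proof does not use the rest of this section.

\subsection{The branching criterion}

Fix a regular abnormal geodesic $\gamma:[0,T]\to M$, with control $u$, and a
time $\tau\in(0,T)$.

\begin{definition}
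A regular abnormal geodesic $\bar\gamma:[0,\tau+\varepsilon_0]\to M$, with
$\varepsilon_0>0$, is a \emph{branch} of $\gamma$ at $\tau$ if it coincides
with $\gamma$ on $[0,\tau]$, but on no interval $[0,\tau+\varepsilon]$ with
$\varepsilon>0$. If a branch exists, $\gamma$ has a \emph{regular abnormal
branching} at $\tau$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.13]{RST}}]\label{th:branching}
The times $\tau\in(0,T)$ at which $\gamma$ has a regular abnormal branching are
exactly the discontinuity points in $(0,T)$ of the function
$t\mapsto\dim\A_t$.
\end{theorem}

For $\mu\in T^*_{\gamma(0)}M$ and $s\in[0,T]$ consider the scalar product
\[
  a_\mu(s)=\h(\lambda_\mu(s))\cdot u(s),
\]
which is linear in $\mu$ and continuous in $(\mu,s)$. For $t\in(0,T]$ set
\[
  \Omega_t=\{\mu\in T^*_{\gamma(0)}M\mid a_\mu>0\text{ on }[0,t]\},\qquad
  \Pi_t=\{\mu\in\Reg_t\mid\gamma^\mu=\gamma\text{ on }[0,t]\}.
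\]
The set $\Omega_t$ is open in $T^*_{\gamma(0)}M$, because $[0,t]$ is compact.

\begin{lemma}\label{lem:key}
For every $t\in(0,T]$ we have $\Pi_t=\A_t\cap\Omega_t$.
\end{lemma}

\begin{proof}
All equalities below are meant on $[0,t]$. If $\mu\in\Pi_t$, then $\gamma^\mu$
has control $u$, that is, $\h/|\h|=u$ along $s\mapsto e^{s\vec G}\mu$. This
curve is therefore $\lambda_\mu$. It lies in $\Reg$, so $\mu\in\A_t$ and
$a_\mu=|\h(\lambda_\mu)|>0$.

If $\mu\in\A_t$, then \eqref{eq:der} and $|u|=1$ give first $h_{12}=0$ and then
$\det(u,\h)=0$ along $\lambda_\mu$. Thus $\h(\lambda_\mu)=a_\mu u$. If moreover
$a_\mu>0$, then $\lambda_\mu$ lies in $\Reg$ and $u=\h/|\h|$ along it. So
$\lambda_\mu$ is an integral line of $\vec G$, and $\mu\in\Pi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:branching}]
If $\mu\in\Pi_\tau$, then $\gamma^\mu$ is defined and $a_\mu$ stays positive a
little beyond $\tau$. By Lemma~\ref{lem:key}, $\gamma^\mu$ keeps following
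$\gamma$ for some time after $\tau$ if and only if $\mu\in\A_{\tau+}$. Hence
\begin{equation}\label{eq:branches}
  \gamma^\mu\text{ is a branch of $\gamma$ at }\tau
  \quad\Longleftrightarrow\quad
  \mu\in\Omega_\tau\cap(\A_\tau\setminus\A_{\tau+}).
\end{equation}
In particular there is no branch if $\A_{\tau+}=\A_\tau$. Otherwise, pick
$\xi\in\A_\tau\setminus\A_{\tau+}$ and write $\gamma=\gamma^{\mu_0}$. By the
lemma, $\mu_0$ belongs to the subspace $\A_{\tau+}$ and to the open set
$\Omega_\tau$. So $\mu_\alpha:=\mu_0+\alpha\xi$ gives a branch for every small
$\alpha\neq0$. In view of \eqref{eq:jump}, the theorem is proved.
\end{proof}

\subsection{Description of the branches}

Formula \eqref{eq:branches} lists all the branches at $\tau$.
Lemma~\ref{lem:key} also shows that $\Pi_t$, called $\mathrm{REG}^+(t)$ in
\cite{RST}, is an open convex cone in $\A_t$.

The branches $\gamma^{\mu_\alpha}$ found above are pairwise distinct on every
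interval $[0,\tau+\varepsilon]$. Suppose that two of them were equal there to
the same curve $\bar\gamma$. The space $\A_{\tau+\varepsilon}$ of $\bar\gamma$
would contain two points of the line $\mu_0+\R\xi$, and hence $\mu_0$. By
\eqref{eq:branches} applied to $\bar\gamma$, the curve $\gamma=\gamma^{\mu_0}$
would not be a branch of $\bar\gamma$ at $\tau$, which is false. This recovers
the fact, pointed out in \cite{RST}, that branches come in continuous families.

\section{Optimality of short arcs}\label{sec:opt}

It remains to show that regular abnormal paths are geodesics. The argument is
uniform in the covector at no extra cost.

\begin{theorem}[\cite{LS,RST}]\label{th:opt}
For every compact set $K\subset\Reg$ there is $\rho>0$ such that, for all
$\mu\in K$, the curve $\gamma^\mu$ is defined on $[-\rho,\rho]$ and has the
following property. If $-\rho\le t_1<t_2\le\rho$, then
$\gamma^\mu|_{[t_1,t_2]}$ is, up to a time shift, the only unit speed
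horizontal curve from $\gamma^\mu(t_1)$ to $\gamma^\mu(t_2)$ of length at most
$t_2-t_1$.
\end{theorem}

\begin{corollary}\label{cor:opt}
Let $\tau\ge0$ and let $K_0\subset\Reg_\tau$ be compact. There is $\rho>0$ such
that, for all $\mu\in K_0$, the arc $\gamma^\mu|_{[\tau-\rho,\tau+\rho]}$ is
defined and each of its subarcs is the unique unit speed length minimizer
between its endpoints. In particular, regular abnormal paths are geodesics.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:opt} to $K=e^{\tau\vec G}(K_0)$.
\end{proof}

Taking for $K_0$ a compact neighborhood of a point in the locally compact space
$\Reg_T$, with $T\ge\tau$, gives \cite[Theorem~6.1]{RST}. Taking
$K_0\subset\Pi_\tau$ gives \cite[Corollary~6.2]{RST}.

To prove Theorem~\ref{th:opt} we build a chart in which $\gamma^\mu$ is an axis
and its lift is, up to a constant factor, the differential of a linear function
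$f$. We then use $f$ to calibrate.

\subsection{A normal form}

Points of $\R^n$ are written $(x,y,z)\in\R\times\R\times\R^{n-2}$. The symbol
$|\cdot|$ stands for the Euclidean norm, and $B_r$ is the closed ball of radius
$r$ about the origin.

\begin{lemma}\label{lem:chart}
Every $\mu_0\in\Reg$ has a neighborhood $V$ in $\Reg$ for which there are
constants $r>0$ and $C\ge1$ with the following property. For each $\mu\in V$
there are a chart $(x,y,z)$ whose range contains $B_r$, an orthonormal frame
$Z,Y$ of $\Delta$ on this chart, and a linear function $f=f(z)$, such that
$\gamma^\mu(t)=(0,t,0)$ for $|t|\le r$ and, on $B_r$,
\begin{equation}\label{eq:nf}
  Z=\partial_x,\qquad |Y-\partial_y|\le C|x|\le1,\qquad
  |Yf-x^2|\le\tfrac14x^2+C|x||z| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The chart.} Near $\pi(\mu_0)$, use coordinates in which
$X_1,X_2,\partial_3,\dots,\partial_n$ are independent. For $\mu\in T^*M$ close
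to $\mu_0$, let $u$ be the control of $\gamma^\mu$, and put
\[
  Y_t=u_1(t)X_1+u_2(t)X_2,\qquad Z_t=u_2(t)X_1-u_1(t)X_2 .
\]
Let $P_t$ be the flow of the time-dependent field $Y_t$, and let $e^{xZ_y}$ be
the flow of $Z_y$ with $y$ frozen. Define
\[
  \Phi_\mu(x,y,z)=e^{xZ_y}\circ P_y\bigl(\pi(\mu)+(0,0,z)\bigr).
\]
This map is smooth in $(\mu,x,y,z)$. Its partial derivatives in $x,y,z$ at the
origin are the independent vectors $Z_0,Y_0,\partial_3,\dots,\partial_n$. By
the inverse function theorem, applied to
$(\mu,x,y,z)\mapsto(\mu,\Phi_\mu(x,y,z))$, each $\Phi_\mu$ with $\mu$ near
$\mu_0$ defines a chart on a ball that does not depend on $\mu$. In this chart
$P_t(0,0,z)=(0,t,z)$, and in particular $\gamma^\mu(t)=(0,t,0)$. The fields
\[
  Y=u_1(y)X_1+u_2(y)X_2,\qquad Z=u_2(y)X_1-u_1(y)X_2
\]
form an orthonormal frame, and differentiating $\Phi_\mu$ gives
\begin{equation}\label{eq:ZY}
  Z=\partial_x\ \text{ everywhere},\qquad Y=\partial_y\ \text{ on }\{x=0\}.
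\end{equation}

\emph{The function.} Let $\mu\in\Reg$ and $\lambda(t)=e^{t\vec G}\mu$. The
covector $\lambda(t)$ annihilates $\partial_x$ and $\partial_y$ by
\eqref{eq:ZY}. Its $dz$-components do not depend on $t$, by \eqref{eq:pullback}
and $P_t(0,0,z)=(0,t,z)$. Hence there is a linear function $f(z)$ with
\[
  df(0,t,0)=\frac{2\lambda(t)}{|\h(\mu)|}\qquad\text{for all }t .
\]
Set $F=Yf$. Since $Z=\partial_x$ and $Zf=0$, we have $\partial_xF=[Z,Y]f$ and
$\partial_x^2F=[Z,[Z,Y]]f$. By the Leibniz rule,
\begin{align*}
  [Z,Y]&\equiv X_{12} &&\text{modulo } X_1,X_2,\\
  [Z,[Z,Y]]&\equiv u_2X_{112}-u_1X_{212} &&\text{modulo } X_1,X_2,X_{12}.
\end{align*}
Now $\lambda(t)$ annihilates $X_1,X_2,X_{12}$, and at $\mu$ we have
$u_2h_{112}-u_1h_{212}=u\cdot\h=|\h|$. Together with \eqref{eq:ZY}, this yields
\begin{equation}\label{eq:jet}
  F(0,y,z)=0,\qquad \partial_xF(0,y,0)=0,\qquad \partial_x^2F(0,0,0)=2 .
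\end{equation}

\emph{The estimates.} The coordinate expressions of $Y$ and $f$ depend smoothly
on $\mu$. So, for $V$ and $r$ small, the maps $Y$, $\partial_xF$ and
$\partial_x^2F$ have a common Lipschitz constant $C\ge1$ on $B_r$ for all
$\mu\in V$. Decrease $r$ so that $Cr\le\frac12$. The bound on $Y-\partial_y$
follows from \eqref{eq:ZY}. By \eqref{eq:jet} we have
$|\partial_xF(0,y,z)|\le C|z|$ and $|\partial_x^2F-2|\le\frac12$ on $B_r$, and
Taylor's formula in $x$ gives the bound on $F-x^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}

Finitely many neighborhoods $V$ as in Lemma~\ref{lem:chart} cover $K$, so it is
enough to treat one of them. Set
\[
  \rho=\min\Bigl\{\frac r6,\frac1{16C^2}\Bigr\},
\]
fix $\mu\in V$, and work in its chart. Let $\eta:[0,\sigma]\to M$ be a unit
speed horizontal curve from $(0,t_1,0)$ to $(0,t_2,0)$, with
$\sigma\le t_2-t_1\le2\rho$. Note that $C\sigma\le C^2\sigma\le\frac18$.

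While $\eta$ is in $B_r$ we can write $\dot\eta=wZ+vY$ with $w^2+v^2=1$, so its
Euclidean speed is at most $2$ by \eqref{eq:nf}. It starts in $B_\rho$, hence
it stays in $B_{5\rho}$ and never reaches the boundary of $B_r$. Write
$\eta=(x,y,z)$ and put
\[
  \beta=\max_{[0,\sigma]}|x|,\qquad I=\int_0^\sigma x^2\,ds .
\]
The function $|x|$ goes from $0$ to $\beta$ and back, and $|\dot x|\le2$.
Moreover $z(0)=0$ and $|\dot z|\le C|x|$. Using the Cauchy--Schwarz inequality
in the last step, we get
\begin{equation}\label{eq:integrals}
  I\ge\frac12\int_0^\sigma x^2|\dot x|\,ds\ge\frac{\beta^3}{3},
  \qquad
  \int_0^\sigma|x||z|\,ds\le C\Bigl(\int_0^\sigma|x|\,ds\Bigr)^2\le C\sigma I .
\end{equation}

Suppose that $\beta>0$, and consider the linear function
\[
  S=y-\frac{f(z)}{\beta^2}.
\]
It increases by $t_2-t_1$ between the endpoints of $\eta$, and $ZS=0$. Along
$\eta$ we have $1-x^2/\beta^2\ge0$, so \eqref{eq:nf} gives
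\[
  |YS|\le\Bigl(1-\frac{x^2}{\beta^2}\Bigr)+|Yy-1|+\frac{|Yf-x^2|}{\beta^2}
  \le1+C\beta-\frac{3x^2}{4\beta^2}+\frac{C|x||z|}{\beta^2}.
\]
Integrating and using \eqref{eq:integrals}, we find
\[
  t_2-t_1=\int_0^\sigma v\,YS\,ds
  \le\sigma+C\sigma\beta-\Bigl(\frac34-C^2\sigma\Bigr)\frac{I}{\beta^2}
  \le\sigma+\frac\beta8-\frac58\cdot\frac\beta3
  =\sigma-\frac{\beta}{12},
\]
contrary to $\sigma\le t_2-t_1$.

Therefore $x\equiv0$, and then $z\equiv0$ and $\dot y=v$. From
$t_2-t_1=\int_0^\sigma v\,ds\le\sigma\le t_2-t_1$ we obtain $\sigma=t_2-t_1$
and $v=1$ almost everywhere. Thus $\eta(s)=(0,t_1+s,0)=\gamma^\mu(t_1+s)$. \qed

\end{document}
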